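\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Belavkin's reconstruction theorem]{A short proof of Belavkin's
reconstruction theorem for quantum stochastic processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum stochastic process, Causal correlation kernel,
Kolmogorov decomposition, Regularity, Conditional Markov property.}

\begin{abstract}
A short proof is given of Belavkin's theorem that every covariant system of
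operator-valued causal correlation kernels on a preordered set is realized by
a covariant quantum stochastic process (QSP), which is unique if minimal. Each
event and each initial operator is lifted once to the Kolmogorov space of the
kernel, and the whole process is obtained by cutting these lifts down with two
projections attached to an antichain. The criteria for regularity and for the
conditional Markov property are included, the latter being proved by a
direct-sum argument. It is shown by examples that two conventions used in the
original proof must be made part of the statement.
\end{abstract}

\maketitle

\section{Introduction}

Successive measurements of an open quantum system give access only to
chronologically ordered correlations. The reconstruction problem asks whether
a consistent family of such correlations always comes from projections in one
Hilbert space, and how far it determines them. For compatible events the
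answer is given by the theorems of Kolmogorov \cite{Kol} and Naimark
\cite{Nai}.

For incompatible observables, Lindblad \cite{Lin} treated time-ordered
correlations, while Accardi, Frigerio and Lewis \cite{AFL} reconstructed a
process from its correlations in all orders. Belavkin \cite[Theorem 3]{Bel}
solved the causal problem over event algebras for an arbitrary preordered
space-time, with operator-valued kernels, controlling algebras and a semigroup
of symmetries. His theorem also gives conditions for regularity and for the
conditional Markov property. Related later work concerns Markov processes
\cite{BP} and process tensors \cite{NG,FWEW} in linearly ordered time. We know
of no proof of Belavkin's theorem in its generality other than his own. That
proof builds representations on separate pre-Hilbert spaces, checks that they
are well defined and bounded, glues them along directed families of maximal
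antichains, and extends them by continuity.

We shorten it in three ways. First, an event is represented by the orthogonal
projection onto an explicit subspace, and an initial operator by a combination
of four isometries, so that no estimate on a quotient space is needed. Second,
each operator is constructed only once, and every representation is a
restriction of these operators. Nothing has to be glued, and maximal
antichains take no part in the construction. Third, the Markov property is
obtained by lifting one operator in a direct sum, without constructing a
representation of the regression algebra. Uniqueness is proved as well, with a
reordering argument in place of the induction in \cite[Theorem 2]{Bel}.

Two points of the printed statement need repair, and in both we adopt what the
original proof uses. The symbol $E_l$ has two meanings in \cite{Bel}, which
are asserted there to coincide. They do not, and we take $E_l$ to be the
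projection onto the past of $l$. Also, the regression maps must respect the
controlling algebras. Sec.~4 shows that the regularity assertion is false
without the first convention and the Markov assertion is false without the
second. The existence assertion needs neither.

The use of a Kolmogorov decomposition, and the formulas (3.2) and (3.5) for
the action on its generating vectors, are taken from \cite{Bel}. Representing
events by projections onto spans is the mechanism of Naimark's theorem. The
lift of an initial operator is a form of Arveson's commutant lifting
\cite[\S1.3]{Arv}. Obtaining isometries from equal Gram matrices is standard
for invariant kernels; see \cite{EL}, and \cite{Gh} for a recent general
treatment. The direct sum is the usual device for comparing two
representations. None of these dilation theorems is assumed below.

\section{Causal Kernels and Their Realizations}

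1. Let $T$ be a partially ordered set; preorders are discussed in item 3. Let
$K$ be the set of finite antichains and $L$ the set of maximal antichains,
which we call \emph{slices}. By Zorn's lemma every antichain lies in a slice.
With an antichain $j$ we associate its past and the complement of its strict
future,
\[
j^-=\{t: t\le u\text{ for some }u\in j\},\qquad
j^+=\{t: t>u\text{ for no }u\in j\}.
\]
Then $j\subseteq j^-\subseteq j^+$. Enlarging $j$ enlarges $j^-$ and shrinks
$j^+$, and $l^-=l^+$ for a slice $l$. We write $j\le j'$ if
$j\subseteq j'^-$. A finite set $\Lambda\subseteq T$ splits into
\emph{layers} $k_1\le\dots\le k_n$, where $k_n=\max\Lambda$ is the set of
maximal points, $k_{n-1}=\max(\Lambda\setminus k_n)$, and so on.

\begin{lemma}
Let $j$ be an antichain.
\begin{enumerate}
\item[(a)] Every finite $\Lambda\subseteq j^+$ lies in $l^-$ for some slice
$l\supseteq j$.
\item[(b)] If $j\le l_1$ and $j\le l_2$ for slices $l_1,l_2$, then some slice
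$l\supseteq j$ satisfies $l\le l_1$ and $l\le l_2$.
\item[(c)] For a slice $l$, every finite $\Lambda\subseteq l^-$ is covered by
a chain of slices $l_1\le\dots\le l_n=l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $\max(j\cup\Lambda)\supseteq j$ to a slice. (b) Extend
$\min(j\cup l_1\cup l_2)\supseteq j$ to a slice $l$. A point of $l$ outside
$l_i^-=l_i^+$ would be strictly above a point of $l_i$, hence strictly above a
point of $l$, which is impossible. (c) Apply (b) to the layers of $\Lambda$,
from the top down.
\end{proof}

2. For each $t$ let $\cB_t$ be a family of subsets of a set
$\Omega_t\ne\emptyset$. It contains $\emptyset$ and $\Omega_t$, it is closed
under intersection, and each of its members belongs to a countable partition
of $\Omega_t$ within $\cB_t$. A \emph{word} is a function $b(t)\in\cB_t$ whose
support $\{t:b(t)\ne\Omega_t\}$ is finite. Words are multiplied by pointwise
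intersection, with unit $e$. We write $\fB(D)$ for the words supported in $D$
and $\fB=\fB(T)$, and $b|D$ is the word in $\fB(D)$ that agrees with $b$ on
$D$. For $k\in K$, a word $B\in\fB(k)$ describes the event
$\prod_{t\in k}B(t)$, and $e=\sum_mB^m$ denotes a countable partition of
$\prod_{t\in k}\Omega_t$ into such events.

Let $\cK$ be a Hilbert space and let $\fA_t\subseteq\cB(\cK)$ be unital
$*$-algebras, nonincreasing in $t$. Put $\fA(D)=\bigcap_{t\in D}\fA_t$ and
$\fA(\emptyset)=\cB(\cK)$, so that $\fA(j)=\fA(j^-)$.

A semigroup $S$ acts on $T$ with $t\le u\Leftrightarrow st\le su$. It acts on
$\cK$ by unitaries $U_s$, and $a\mapsto a^s=U_s^*aU_s$ maps $\fA_{st}$ onto
$\fA_t$. It acts on outcomes by maps $g_s:\Omega_t\to\Omega_{st}$ with
$g_sg_{s'}=g_{ss'}$, and $g_s^{-1}$ maps $\cB_{st}$ onto $\cB_t$. For
$b\in\fB(sT)$ put $b^s(t)=g_s^{-1}b(st)$. The map $b\mapsto b^s$ is
multiplicative and takes $\fB(sD)$ onto $\fB(D)$ for every $D\subseteq T$.

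A projective system of multikernels is the same as one kernel on words.

\begin{definition}
A causal kernel is a map $\kappa:\fB\times\fB\to\cB(\cK)$ such that, for all
$k\in K$ and $s\in S$:
\begin{enumerate}
\item[(K0)] $\kappa(b,c)$ commutes with $\fA(\supp b\cup\supp c)$;
\item[(K1)] $\sum_{i,i'}(\zeta_i|\kappa(b^i,b^{i'})\zeta_{i'})\ge0$ for finite
families $b^i\in\fB$, $\zeta_i\in\cK$;
\item[(K2)] $\kappa(e,e)=1$;
\item[(K3)] $\kappa(b,b)=\sum_m\kappa(bB^m,bB^m)$ weakly, if $b\in\fB(k^+)$
and $e=\sum_mB^m$ in $\fB(k)$;
\item[(K4)] $\kappa(bB,c)=\kappa(b,cB)$ for $b,c\in\fB(k^+)$, $B\in\fB(k)$;
\item[(K5)] $U_s^*\kappa(b,c)U_s=\kappa(b^s,c^s)$ for $b,c\in\fB(sT)$.
\end{enumerate}
\end{definition}

These are the hypotheses of \cite[Theorem 3]{Bel}. Additivity and
factorization are imposed there on slices, which gives (K3) and (K4) by Lemma
1(a).

\medskip
3. The object to be reconstructed is the following.

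\begin{definition}
A process on a Hilbert space $\cH\supseteq\cK$ consists of $*$-representations
$\iota_k$ of $\fA(k)$ and projection-valued maps $\pi_k$ on $\fB(k)$,
$k\in K$, such that, with $I_k=\iota_k(1)$ and $P_k=\pi_k(e)$:
\begin{enumerate}
\item[(P0)] $I_\emptyset$ projects onto $\cK$,
$\iota_\emptyset(a)=aI_\emptyset$, $P_\emptyset=1$, $I_k\le P_k$, and
$\iota_k(a)=\iota_{k'}(a)I_k$ for $k\le k'$, $a\in\fA(k')$;
\item[(P1)] $\pi_k(BC)=\pi_k(B)\pi_k(C)$;
\item[(P2)] $\pi_{k\cup k'}(BB')=\pi_k(B)\pi_{k'}(B')P_{k\cup k'}$ for
disjoint $k,k'$ with $k\cup k'\in K$;
\item[(P3)] $P_k=\sum_m\pi_k(B^m)$ whenever $e=\sum_mB^m$;
\item[(P4)] $\pi_k(B)$ commutes with $\iota_k(a)$.
\end{enumerate}
It is covariant if $S$ is represented by isometries $V_s$ extending $U_s$,
with
\begin{enumerate}
\item[(P5)] $V_s\iota_k(a^s)=\iota_{sk}(a)V_sI_k$ and
$V_s\pi_k(B^s)=\pi_{sk}(B)V_sP_k$ for $a\in\fA(sk)$, $B\in\fB(sk)$.
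\end{enumerate}
It realizes $\kappa$ if $\kappa(b,c)=F^\Lambda(b)^*F^\Lambda(c)$ for all
finite $\Lambda$ and $b,c\in\fB(\Lambda)$, where, in terms of the layers of
$\Lambda$,
\begin{equation}
F^\Lambda(b)=\pi_{k_n}(b|k_n)\cdots\pi_{k_1}(b|k_1)\big|_{\cK}.
\end{equation}
\end{definition}

By (P0), $\iota_k(a)$ acts as $a$ on $\cK$, so each $\iota_k$ is faithful.

In \cite{Bel} causality is a preorder and our $T$ is its quotient. The words
and the algebras there depend only on the quotient. A finite nonanticipatory
set $k$ of the preordered set determines a set of classes $[k]\in K$, and its
events form a subfamily of $\fB([k])$. Restricting $\pi_{[k]}$ to that
subfamily and putting $\iota_k=\iota_{[k]}$ turns (P1)--(P5) into conditions
1)--5) of \cite[Definition 2]{Bel}. It therefore suffices to construct the
process on $T$.

\medskip
4. Two further properties of a kernel enter the theorem. We call $\kappa$
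\emph{regular} if, for all $b\in\fB$ and $\zeta\in\cK$,
\begin{equation}
\lim_{l\downarrow}\ \sup\Big|\sum_i\big(\zeta_i\,\big|\,
[\kappa(b^i,b)-\kappa(b^i,e)\kappa(e,b)]\zeta\big)\Big|=0.
\end{equation}
The supremum is over finite families $b^i\in\fB(l^-)$, $\zeta_i\in\cK$ for
which the sum in (K1) is at most $1$. The set $L$ is directed downwards by
Lemma 1(b).

For the second property, suppose that each slice $l$ carries a von Neumann
algebra $\cN_l$ generated by commuting unital representations $\iota_l^\circ$
of $\fA(l)$ and $\pi_l^\circ$ of $\fB(l)$. The latter is projection-valued,
multiplicative, and $\sigma$-additive on $\fB(k)$ for finite $k\subseteq l$.
Let $\rho_l:\cN_l\to\cB(\cK)$ and $\theta_{ll'}:\cN_{l'}\to\cN_l$, $l\le l'$,
be normal (ultraweakly continuous linear) maps that respect the controlling
algebras:
\begin{equation}
\rho_l(\iota_l^\circ(a)A)=a\rho_l(A),\qquad
\theta_{ll'}(\iota_{l'}^\circ(a)A)=\iota_l^\circ(a)\theta_{ll'}(A),
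\end{equation}
for $a\in\fA(l)$ and $a\in\fA(l')$ respectively. For $l_1\le\dots\le l_n$ and
$C_i\in\fB(l_i)$ put
\[
R(C_1,\dots,C_n)=\rho_{l_1}\big(\pi^\circ_{l_1}(C_1)\,
\theta_{l_1l_2}(\pi^\circ_{l_2}(C_2)\cdots
\theta_{l_{n-1}l_n}(\pi^\circ_{l_n}(C_n))\cdots)\big).
\]
These data are a \emph{regression} for $\kappa$ if
\begin{equation}
\kappa(b,c)=R(C_1,\dots,C_n)\qquad\text{whenever}\quad bc=C_1\cdots C_n.
\end{equation}
In \cite{Bel} the formula is written with $C_i=(bc)|l_i$. For disjoint slices
this is the only possible choice. Item 3 of Sec.~4 shows that the distinction
is immaterial in general.

\section{Construction of the Canonical Process}

Let $\kappa$ be a causal kernel. By (K1), the finitely supported functions
$f:\fB\to\cK$ carry the positive form $\sum_{b,c}(f(b)|\kappa(b,c)f'(c))$. Let
$\cH$ be the separated completion, and let $W(b)\zeta$ be the class of the
function equal to $\zeta$ at $b$ and to zero elsewhere. Then
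\begin{equation}
W(b)^*W(c)=\kappa(b,c),
\end{equation}
and by (K2) we may regard $W(e)$ as the inclusion of $\cK$. Let $Q(D)$ project
onto the closed span of the spaces $W(b)\cK$, $b\in\fB(D)$. For an antichain
$j$ and a slice $l$ put
\[
I_j=Q(j^-),\qquad P_j=Q(j^+),\qquad E_l=I_l=P_l.
\]

\begin{theorem}
\textup{(i)} For every antichain $j$ there are representations $\iota_j$ of
$\fA(j)$ and $\pi_j$ of $\fB(j)$ on $\cH$ with $\iota_j(1)=I_j$,
$\pi_j(e)=P_j$ and
\begin{equation}
\begin{aligned}
\iota_j(a)W(b)&=W(b)a, &\quad& b\in\fB(j^-),\\
\pi_j(B)W(b)&=W(bB), && b\in\fB(j^+).
\end{aligned}
\end{equation}
Those with $j\in K$ form a covariant process realizing $\kappa$, and
$P_k=\bigvee_{l\supseteq k}E_l$. This identity also holds with
$\widetilde E_l=\bigwedge_{k\in K,\,k\subseteq l}P_k$ in place of $E_l$.

\textup{(ii)} The kernel is regular if and only if
$\bigwedge_lE_l=I_\emptyset$. Suppose that it is, and that for $k\ne\emptyset$
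the algebra $\fA(k)$ is generated, algebraically or in norm, by the $\fA(l)$,
$l\supseteq k$. Then there are representations $\iota_k^*$ with
$\iota_k^*(1)=\bigwedge_{l\supseteq k}E_l$ such that $(\iota^*,\pi)$ is a
process realizing $\kappa$. It satisfies \textup{(P5)} for every $s$ with
$sT=T$.

\textup{(iii)} Let $\cM_l$ be the von Neumann algebra on $E_l\cH$ generated by
$\iota_l$ and $\pi_l$. Then $\kappa$ has a regression if and only if
\begin{equation}
E_l\pi_{l'}(B)E_l\in\cM_l\qquad\text{for all slices }l\le l'\text{ and }
B\in\fB(l').
\end{equation}
\end{theorem}

All operators are built in the first of the five steps below. We use two
textbook facts \cite{Tak}. An element $a$ of a unital C*-algebra is a linear
combination of four unitaries with coefficients of modulus $\|a\|/2$. The
image of a von Neumann algebra under a normal unital $*$-representation is a
von Neumann algebra.

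\medskip
1. \textbf{The lifts.} Let $B$ be a word whose support $k$ is an antichain.
Define $\hat B$ as the orthogonal projection onto the closed span of the
spaces $W(cB)\cK$, $c\in\fB(k^+)$. For $b,c\in\fB(k^+)$, (K4) and $BB=B$ give
$\kappa(cB,b)=\kappa(cB,bB)$. So the range of $W(b)-W(bB)$ is orthogonal to
this span, while the range of $W(bB)$ lies in it. This proves the first
formula in
\begin{equation}
\hat BW(b)=W(bB)\quad(b\in\fB(k^+)),\qquad
\hat aW(b)=W(b)a\quad(b\in\fB(D_a)).
\end{equation}

For the second, let $a\in\cB(\cK)$ and $D_a=\{t:a\in\fA_t\}$. By (K0), every
unitary $u\in C^*(1,a)$ commutes with $\kappa(b,c)$ for $b,c\in\fB(D_a)$. Thus
$W(b)\zeta\mapsto W(b)u\zeta$ preserves inner products and extends to an
isometry of $Q(D_a)\cH$. Combining four of these isometries and extending by
zero gives $\hat a$, with $\|\hat a\|\le2\|a\|$. The adjoint of $\hat a$ is
the lift of $a^*$, since $\kappa(c,b)a=a\kappa(c,b)$.

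By (3.4), $\hat B$ commutes with $Q(D)$ if $k\subseteq D\subseteq k^+$, and
$\hat a$ commutes with $Q(D)$ if $D\subseteq D_a$. Indeed, in each case the
operator and its adjoint leave $Q(D)\cH$ invariant.

Finally, (K5) says that $W(b^s)\zeta\mapsto W(b)U_s\zeta$ preserves inner
products. Every word is of the form $b^s$, so there is an isometry $V_s$ of
$\cH$ with
\begin{equation}
V_sW(b^s)=W(b)U_s,\qquad b\in\fB(sT).
\end{equation}

2. \textbf{The process.} For $a\in\fA(j)$ and $B\in\fB(j)$ put
\[
\iota_j(a)=\hat aI_j,\qquad \pi_j(B)=\hat BP_j.
\]
We have $j^-\subseteq D_a$ and
$\supp B\subseteq j^-\subseteq j^+\subseteq(\supp B)^+$. Hence $\hat a$
commutes with $I_j$, $\hat B$ commutes with $I_j$ and $P_j$, and (3.2) holds.
By (3.2), $\iota_j$ is a $*$-representation and $\pi_j$ satisfies (P1).
Condition (P0) follows from the monotonicity of $Q$. Both sides of (P2) vanish
on $\ker P_{k\cup k'}$ and send $W(b)$ to $W(bBB')$ for
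$b\in\fB((k\cup k')^+)$. Both products $\pi_j(B)\iota_j(a)$ and
$\iota_j(a)\pi_j(B)$ vanish on $\ker I_j$ and send $W(b)$ to $W(bB)a$ for
$b\in\fB(j^-)$, which gives (P4).

If the event $B\in\fB(k)$ is empty, (K3) for the partition $e=e+B+B+\cdots$
gives $\pi_k(B)=0$. The projections in (P3) are therefore mutually orthogonal,
and their sum is at most $P_k$. By (K3) this sum preserves the norm of each
$W(b)\zeta$, $b\in\fB(k^+)$, so it equals $P_k$.

Each layer of $\Lambda$ lies in the past of the next one, so (3.2) gives
$F^\Lambda(b)=W(b)$. By (3.1) the process realizes $\kappa$. Lemma 1(a) gives
$\fB(k^+)=\bigcup_{l\supseteq k}\fB(l^-)$, hence
$P_k=\bigvee_{l\supseteq k}E_l$. The same holds for $\widetilde E_l$ because
$E_l\le\widetilde E_l\le P_k$ when $k\subseteq l$.

\medskip
3. \textbf{Covariance.} Taking $b=e$ in (3.5) shows that $V_s$ extends $U_s$.
For $b\in\fB(ss'T)$ we have $b^s\in\fB(s'T)$ and $b^{ss'}=(b^s)^{s'}$. Hence
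$V_sV_{s'}W(b^{ss'})=W(b)U_{ss'}$, that is, $V_sV_{s'}=V_{ss'}$.

Since $s$ is an order embedding, every word in $\fB(j^\pm)$ equals $b^s$ for
some $b$ supported in $s(j^\pm)\subseteq(sj)^\pm$. For such $b$, with the
signs $-$ and $+$ respectively,
\begin{align*}
V_s\iota_j(a^s)W(b^s)&=W(b)aU_s=\iota_{sj}(a)V_sW(b^s),\\
V_s\pi_j(B^s)W(b^s)&=W(bB)U_s=\pi_{sj}(B)V_sW(b^s).
\end{align*}
This is (P5), for every antichain $j$, and (i) is proved.

\medskip
4. \textbf{Regularity.} The bracket in (2.2) equals
$W(b^i)^*(1-I_\emptyset)W(b)$, and the vectors $\sum_iW(b^i)\zeta_i$ are dense
in the unit ball of $E_l\cH$. So the supremum is
$\|(E_l-I_\emptyset)W(b)\zeta\|$. A decreasing net of projections converges
strongly to its infimum, which gives the stated equivalence.

Put $I_k^*=\bigwedge_{l\supseteq k}E_l$, so that $I_k\le I_k^*\le P_k$. By
Lemma 1(b), $I_k^*=\bigwedge_{l\ge k}E_l$, which increases with $k$. By the
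same lemma the algebras $\fA(l)$, $l\supseteq k$, form a directed family, and
for any one slice $l\supseteq k$ we have
$I_k^*=\bigwedge\{E_m:k\subseteq m\le l\}$. For $a\in\fA(l)$ and
$B\in\fB(k)$, the operators $\hat a$ and $\hat B$ commute with all these
$E_m$, hence with $I_k^*$. They commute with each other on $E_l\cH$. Thus
\[
\iota_k^*(a)=\hat aI_k^*
\]
is a $*$-representation of $\bigcup_{l\supseteq k}\fA(l)$ commuting with
$\pi_k$, and $\iota_k^*(a)=\iota_{k'}^*(a)I_k^*$ for $k\le k'$. As
$\|\hat a\|\le2\|a\|$, these properties pass to the norm closure. Regularity
gives $I_\emptyset^*=I_\emptyset$, so the choice
$\iota_\emptyset^*=\iota_\emptyset$ completes (P0).

If $sT=T$, the slices containing $sk$ are the $sl$ with $l\supseteq k$. Since
$V_sE_l\cH\subseteq E_{sl}\cH$, we get $V_sI_k^*\cH\subseteq I_{sk}^*\cH$.
Multiplying $V_s\iota_l(a^s)=\iota_{sl}(a)V_sE_l$ on the right by $I_k^*$
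gives (P5).

\medskip
5. \textbf{The Markov property.} Suppose that $\kappa$ has a regression, and
fix $l\le l'$ and $B\in\fB(l')$. The operators
\[
\iota_l^\circ(a)\pi_l^\circ(C)\oplus\iota_l(a)\pi_l(C),\qquad
a\in\fA(l),\ C\in\fB(l),
\]
span a unital $*$-subalgebra of $\cN_l\oplus\cM_l$. Let $\mathcal G$ be its
ultraweak closure. The first coordinate maps $\mathcal G$ onto a von Neumann
algebra containing the generators of $\cN_l$, hence onto $\cN_l$. So there is
$Y\in\cM_l$ with $\theta_{ll'}(\pi_{l'}^\circ(B))\oplus Y\in\mathcal G$.

Let $b,c\in\fB(l^-)$. By Lemma 1(c), $bc=C_1\cdots C_n$ along a chain ending
with $l_n=l$. Let $\Phi(X)$ be the expression $R(C_1,\dots,C_n)$ with
$\pi_l^\circ(C_n)X$ in place of $\pi_l^\circ(C_n)$. By (2.3), (2.4) and (K0),
\[
\Phi(\iota_l^\circ(a)\pi_l^\circ(C))=a\kappa(b,cC)
=W(b)^*\iota_l(a)\pi_l(C)W(c).
\]
Since $\Phi$ is normal, $\Phi(X)=W(b)^*X'W(c)$ for every
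$X\oplus X'\in\mathcal G$. Applying (2.4) to the chain extended by $l'$, we
obtain
\[
W(b)^*YW(c)=\Phi(\theta_{ll'}(\pi_{l'}^\circ(B)))=\kappa(b,cB)
=W(b)^*\pi_{l'}(B)W(c).
\]
Therefore $E_l\pi_{l'}(B)E_l=Y\in\cM_l$.

Conversely, assume (3.3). Take $\iota^\circ=\iota$, $\pi^\circ=\pi$,
$\rho_l(A)=W(e)^*AW(e)$ and $\theta_{ll'}(A)=E_lAE_l$. These maps are normal
and satisfy (2.3), so by (3.3) $\theta_{ll'}$ maps $\cM_{l'}$ into $\cM_l$.
Let $b=B_1\cdots B_n$ and $c=B_1'\cdots B_n'$ along a chain of slices; any two
words can be so written by Lemma 1. Expand $W(b)^*W(c)$ by (3.2). As
$\pi_l(B)$ is central in $\cM_l$, the result is $R(B_1B_1',\dots,B_nB_n')$. It
follows that $\kappa(b,c)=\kappa(bc,bc)$, and the case $B_i=B_i'=C_i$ then
gives (2.4). This completes the proof of Theorem 1.\qed

\section{Uniqueness and Interpretation of the Hypotheses}

1. The canonical process is contained in every realization. This is the
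uniqueness assertion of \cite[Theorem 4]{Bel}.

\begin{theorem}
Let a process $(\iota',\pi')$ on $\cH'$ realize $\kappa$. Then its products
\textup{(2.1)} do not depend on $\Lambda$. Denoting them by $F(b)$, there is
an isometry $J:\cH\to\cH'$ with $JW(b)=F(b)$ and
\[
J\iota_k(a)=\iota_k'(a)JI_k,\qquad J\pi_k(B)=\pi_k'(B)JP_k.
\]
In the covariant case $JV_s=V_s'J$. If the process is minimal, in the sense
that $I_k'$ and $P_k'$ project onto the closed spans of $F(\fB(k^-))\cK$ and
$F(\fB(k^+))\cK$, then $J$ is a unitary equivalence.
\end{theorem}

\begin{proof}
Taking $B=B'=e$ in (P2) gives $P'_{k\cup k'}\le P'_k$, and by symmetry
$P'_{k\cup k'}\le P'_{k'}$. Taking only $B'=e$ then gives
\begin{equation}
\pi_k'(B)=\pi_j'(B)P_k',\qquad j\subseteq k,\ B\in\fB(j).
\end{equation}
So $\pi'_j(B)$ acts as $\pi'_k(B)$ on $I_k'\cH'$, and by (P4) it leaves this
space invariant.

List $\Lambda$ as $t_1,\dots,t_n$ compatibly with the order, and apply the
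projections $\pi'_{\{t_i\}}(b|\{t_i\})$ in turn to a vector of $\cK$. By
induction the $i$th vector lies in $I'_k\cH'$ for $k=\max\{t_1,\dots,t_i\}$. A
run of consecutive, pairwise incomparable points ending at $t_i$ is contained
in this $k$. By (4.1) and (P1), its factors may be permuted or merged into
one, and a factor with the unit event may be dropped. Any two compatible
listings differ by exchanges of adjacent incomparable points. Hence the
product depends only on $b$, and listing by layers identifies it with (2.1).

For $b\in\fB(k^+)$ we can list the points of $k$ last, which gives
$\pi'_k(B)F(b)=F(bB)$. For $b\in\fB(k^-)$, (P0) and (P4) move $\iota_k'(a)$
through (2.1) one layer at a time, which gives $\iota_k'(a)F(b)=F(b)a$. In the
same way (P5) gives $V_s'F(b^s)=F(b)U_s$. The isometry $J$ exists because $F$
and $W$ decompose the same kernel, and comparison with (3.2) and (3.5) yields
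the intertwining relations. In the minimal case $I_k'=JI_kJ^*$ and
$P_k'=JP_kJ^*$, and $k=\emptyset$ shows that $J$ is onto.
\end{proof}

The regular version is unique too. Suppose that $I_k'=JI_k^*J^*$, and let
$l\supseteq k$, $a\in\fA(l)$, $x\in I_k'\cH'$ and $b\in\fB(l^-)$. Enlarging
$k$ within $l$ until its past contains $\supp b$, we get
$F(b)^*\iota_k'(a)x=aF(b)^*x$. This forces $\iota'_k(a)=J\iota_k^*(a)J^*$. On
a preordered set the same arguments apply, with the parts of $\Lambda$ in the
separate equivalence classes in place of the points $t_i$, since conditions 1)
and 2) of \cite[Definition 2]{Bel} give (4.1) there as well.

\medskip
2. Three examples account for the form of Theorem 1. In each of them
$\kappa(b,c)=\operatorname{Prob}(bc)\,1$ for a classical process, and
$\Omega_t$ is a single point wherever no variable is specified. In the first
two, $S$ is trivial.

\emph{The two meanings of $E_l$.} The statement of \cite[Theorem 3]{Bel} uses
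$\widetilde E_l$, while its proof uses $E_l$ and identifies the two. They
agree if $l$ is finite, in particular if $T$ is linearly ordered. Now let $T$
consist of mutually incomparable pairs $t_i<u_i$, $i\in\mathbb N$. Let
$\cK=\mathbb C$, and let the same fair bit be read at every $u_i$, so that
$\cH=\mathbb C^2$. The least slice $l=\{t_i:i\in\mathbb N\}$ has
$E_l=I_\emptyset$, so $\kappa$ is regular. But $k^+$ contains some $u_i$ for
every $k\in K$, so $P_k=1$. By Theorem 2, every realization has $P_k'\ge JJ^*$
for all $k$, and $JJ^*$ has rank two. Thus
$\bigwedge_l\widetilde E_l=I_\emptyset$ holds in no realization, and (ii)
would be false with $\widetilde E_l$.

\emph{The need for \textup{(2.3)}.} The proof in \cite{Bel} uses a normal
representation taking $\iota_l^\circ(a)\pi_l^\circ(B)$ to
$\iota_l(a)\pi_l(B)$, but the statement does not tie $\iota^\circ$ to the
action of $\fA$ on $\cK$. Let $T=\{1<2<3\}$, and let the same fair bit $X$ be
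read at times $1$ and $3$. Let $\cK=\mathbb C^2$, and let all $\fA_t$ and
$\cN_l$ be the diagonal $2\times2$ matrices. Represent events of $X$ by their
indicators, and take $\iota^\circ=\theta=\mathrm{id}$ and
$\rho_l(A)=\frac12(\operatorname{tr}A)1$. Then (2.4) holds. However,
$\cH=\cK\otimes L^2(X)$, $E_{\{2\}}=1$ and $\cM_{\{2\}}=\fA_2\otimes1$, which
does not contain the projection $1\otimes1_{X=0}$ observed at time $3$. So
(3.3) fails. By the converse in Theorem 1(iii), imposing (2.3) excludes no
kernel for which the conclusion is true.

\emph{Covariance of $\iota^*$.} The proof in \cite{Bel} asserts (P5) for
$\iota^*$ and all $s$. This can fail if $sT\ne T$. Let
$T=\{o,p\}\cup\{0<1<\cdots\}$, with $o$ least and $p$ incomparable with the
integers. Let $\cK=\mathbb C$, let independent fair bits $X_n$ be read at the
integers, and let $s$ fix $o$ and $p$ and shift the integers. The kernel is
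regular because $E_{\{o\}}=I_\emptyset$. The space $I^*_{\{p\}}\cH=L^2(X_0)$
is carried by $V_s$ onto $L^2(X_1)$, contrary to (P5) with $k=\{p\}$ and
$a=1$.

\medskip
3. It remains to compare the two ways of writing the regression formula when
slices overlap, a case not discussed in \cite{Bel}.

\begin{lemma}
Suppose that data satisfying \textup{(2.3)} obey \textup{(2.4)} only for
$C_i=(bc)|l_i$, along all chains covering $\supp(bc)$. Then $\kappa$ has a
regression.
\end{lemma}

\begin{proof}
By hypothesis $\kappa(b,c)=\mu(bc)$, where $\mu(d)=\kappa(d,d)\ge0$. For
$B\in\fB(\{t\})$ we have $\mu(dB)=W(d)^*\pi_{\{t\}}(B)W(e)$, so $\mu$ is
$\sigma$-additive in each coordinate.

A \emph{grid} $\cP$ is a choice of countable partitions of finitely many
$\Omega_t$ within $\cB_t$. Its \emph{cells on $D$} are the words that pick one
member of each partition located in $D$ and are trivial elsewhere. Grids are
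directed by refinement. For $\theta=\theta_{ll'}$ put
\[
\theta^{\cP}(A)=\sum_C\pi_l^\circ(C)\,\theta(\pi_{l'}^\circ(C)A),
\]
summing over the cells on $l\cap l'$. The $\pi^\circ(C)$ are orthogonal
central projections, so $\|\sum_C\pi^\circ(C)A_C\|\le\sup_C\|A_C\|$. Hence
$\|\theta^{\cP}\|\le\|\theta\|$. For a normal functional $\omega$ on $\cN_l$,
put $\nu_{CC'}(A)=\omega(\pi_l^\circ(C)\theta(\pi_{l'}^\circ(C')A))$. Applying
the same bound twice to $\sum\nu_{CC'}(A_{CC'})$ gives
$\sum\|\nu_{CC'}\|\le\|\omega\|\|\theta\|$.

Let $v(\cP)$ be the supremum, over all finer grids, of $\sum\|\nu_{CC'}\|$
taken over the pairs of cells that lie in a common cell of $\cP$. The sum of
these $\nu_{CC'}$ is $\omega\circ\theta^{\cP}$. So if $\cP'$ refines $\cP$,
\[
\|\omega\circ\theta^{\cP}-\omega\circ\theta^{\cP'}\|\le v(\cP)-v(\cP').
\]
The net $v$ is finite, nonnegative and decreasing. The preadjoints of
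$\theta^{\cP}$ therefore converge strongly to the preadjoint of a normal map
$\tilde\theta$, which still satisfies (2.3). By uniform boundedness, the
expressions $R^{\cP}$ formed with $\theta^{\cP}$ converge ultraweakly to those
formed with $\tilde\theta$.

In a chain, the slices through a given point are consecutive. Hence cells on
the $l_i$ that agree on each $l_i\cap l_{i+1}$ are the restrictions of a
single cell $d$ on $\bigcup_il_i$. Once $\cP$ is so fine that every $C_i$ is a
union of cells, we obtain
\[
R^{\cP}(C_1,\dots,C_n)=\sum_dR(d|l_1,\dots,d|l_n)=\sum_d\mu(d)
=\mu(C_1\cdots C_n),
\]
where $d$ runs over the cells contained in $C_1\cdots C_n$. Thus $\rho$ and
$\tilde\theta$ form a regression.
\end{proof}

4. Finally, consider the two extreme orders. If $T$ is an antichain, then
$k^+=T$ and $P_k=1$ for all $k$, and Theorem 1 is Naimark's dilation of a
projective family of operator-valued distributions. If $T$ is a chain, then
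$I_k=P_k$ for $k\ne\emptyset$, and events are represented on an increasing
family of subspaces, as in the Markov processes of \cite{BP}. A general causal
order requires only that the two sets $k^-$ and $k^+$ be kept distinct.

\end{document}
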